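\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvp}{\xrightarrow{\mathbb P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A spectral threshold for cutoff of repeated averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place a unit mass on one vertex of a regular graph with $n$ vertices, and repeatedly average the values at the ends of a random edge. On the complete graph, the $L^1$ distance to the flat vector has a cutoff after $\frac12n\log_2n$ steps. We show that the same cutoff occurs whenever the degree grows and the second eigenvalue is at most $\lambda_*=0.6769\ldots$, and that cutoff can fail under any weaker eigenvalue bound. Below $\lambda_*$, vertex-transitive graphs of any degree have cutoff with a Gaussian profile. We also prove cutoff on all Ramanujan graphs of fixed degree.
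\end{abstract}
\maketitle

\section{Introduction}
Bourgain asked how many random pairwise averages are needed to flatten a vector of $n$ numbers. Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} found the answer when every pair may be averaged. We determine how far their answer survives when only the edges of a regular graph may be used.

Let $G_n$ be a connected simple $d$-regular graph on $n$ vertices, where $d=d_n\ge3$ and $n\to\infty$ along some sequence. Start with a unit mass on an arbitrary vertex. At each step, choose an edge uniformly at random and give both endpoints the average of their values. Let $T(k)$ be the $L^1$ distance to $(1/n,\ldots,1/n)$ after $\lfloor k\rfloor$ steps. It lies in $[0,2]$ and is nonincreasing. For the complete graph, it is proved in \cite{CDSZ} that
\begin{equation}\label{profile}
T\Big(\frac n2\big(\log_2n+a\sqrt{\log_2n}\big)\Big)\cvp2\Phi(-a)\qquad\text{for all }a\in\mathbb R,
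\end{equation}
where $\Phi$ is the standard normal distribution function.

Let $P$ be the adjacency matrix divided by $d$, and let $\lambda(G_n)$ be its second largest eigenvalue. We study sequences with
\begin{equation}\label{gap}
\limsup_{n\to\infty}\lambda(G_n)\le\lambda
\end{equation}
for a fixed $\lambda\in(0,1)$. The $L^2$ method shows that about $n\log n/(1-\lambda)$ steps suffice. The sharp bound involves the function
\[
\psi(\lambda)=\beta\tanh\beta,\qquad\text{where }\beta>0\text{ and }\cosh\beta=1/\lambda,
\]
which decreases continuously from $\infty$ to $0$. Define $\lambda_*=0.67695\ldots$ by $\psi(\lambda_*)=\log2$.

\begin{thm}\label{main}
Assume \eqref{gap} and $d\to\infty$. Then
\[
T(\tau n\log n)\cvp2\ \text{ if }\ \tau<\frac1{2\log2},\qquad
T(\tau n\log n)\cvp0\ \text{ if }\ \tau>\frac1{2\min\{\log2,\psi(\lambda)\}}.
\]
In particular, if $\lambda\le\lambda_*$, there is cutoff at $\frac12n\log_2n$.
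\end{thm}

One might hope for cutoff on all expanders of growing degree, or at least on the vertex-transitive ones. Both hopes are false, and Theorem \ref{main} is optimal for every $\lambda$.

\begin{thm}\label{sharp}
Let $\lambda_*<\lambda<1$. Each of the following occurs for some sequence satisfying \eqref{gap} and $d\to\infty$.
\begin{enumerate}
\item[(a)] From some starting vertex, $T(\tau n\log n)\cvp2$ for all $\tau<1/(2\psi(\lambda))$.
\item[(b)] There is no cutoff. More precisely, there are $\delta>0$ and $\tau_1<\tau_2$ such that, for large $n$, we have $\E T(\tau_1n\log n)\le2-\delta$ from every vertex and $\E T(\tau_2n\log n)\ge\delta$ from some vertex.
\end{enumerate}
If $\lambda\ge0.679$, the graphs in \textup{(b)} can be taken to be Cayley graphs.
\end{thm}

Next we ask when \eqref{profile} holds exactly as it stands.

\begin{thm}\label{window}
Assume \eqref{gap} with $\lambda<\lambda_*$. There is $C=C(\lambda)$ such that \eqref{profile} holds whenever $d\ge(\log n)^C$. If $\lambda<1/3$, then \eqref{profile} holds if and only if $d/\sqrt{\log n}\to\infty$.
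\end{thm}

In bounded degree the location of the cutoff depends on the local geometry. Run the process on the infinite $d$-regular tree, averaging each edge at rate $1/d$. Let $H_d(t)$ be the expected Shannon entropy of the mass at time $t$, and put $\kappa_d=\lim_{t\to\infty}H_d(t)/t$ and $\rho_d=2\sqrt{d-1}/d$.

\begin{thm}\label{raman}
Fix $d\ge3$ and assume \eqref{gap} with $\lambda=\rho_d$. Then $T(\tau n\log n)\cvp2$ for $\tau<1/(2\kappa_d)$, and $T(\tau n\log n)\cvp0$ for $\tau>1/(2\kappa_d)$.
\end{thm}

This covers all Ramanujan graphs, with no assumption on girth. For transitive graphs we also obtain the profile, and the graphs need not resemble trees.

\begin{thm}\label{trans}
Let $G_n$ be vertex-transitive. Assume either \eqref{gap} with $\lambda<\lambda_*$ and arbitrary degrees, or the hypothesis of Theorem \ref{raman}. Then the numbers $h_n,\sigma_n$ defined in \eqref{hsigma} are bounded away from $0$ and $\infty$, and for all $a\in\mathbb R$,
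\[
T\Big(\frac n2\Big(\frac{\log n}{h_n}+a\,\frac{\sigma_n\sqrt{\log n}}{h_n^{3/2}}\Big)\Big)\cvp2\Phi(-a).
\]
\end{thm}

Thus the eigenvalue threshold for cutoff on all transitive graphs lies between $0.676$ and $0.679$. We do not determine it exactly. We also leave open whether all transitive expanders of \emph{bounded} degree have cutoff. The corresponding question for random walk is a well-known open problem \cite{Sa}.

\subsection*{Overview of this paper}
Section \ref{back} reviews related work and Section \ref{sketch} describes the method. Section \ref{proofs} develops estimates valid on all regular expanders, and then applies them to growing degree, Ramanujan graphs and transitive graphs. It ends with the examples of Theorem \ref{sharp}.

\subsection{Background}\label{back}
Aldous and Lanoue \cite{AL} proved the basic $L^2$ estimate on a general graph. Movassagh, Szegedy and Wang \cite{MSW} gave an entropy lower bound for all graphs and found the order of the mixing time on bounded degree expanders. Caputo, Quattropani and Sau proved $L^1$ cutoff on hypercubes and complete bipartite graphs \cite{CQS1}, extended \eqref{profile} to other mean-field update rules \cite{CQS2,CQS3}, and proved $L^2$ cutoff on random regular graphs \cite{CQS4}.

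The closest work is that of Yao and Zhang \cite{YZ}. For random $d$-regular graphs with $d$ fixed, they prove $L^1$ cutoff at $n\log n/(2\kappa_d)$ with a Gaussian profile. Their proof passes through the covering tree, and they suggest transitive graphs as a possible extension. Theorem \ref{raman} contains their cutoff location, though not their profile. The lower bound $\frac12n\log_2n$ for all regular graphs is also in \cite{YZ}, as is the strict inequality
\begin{equation}\label{strict}
\kappa_d<\frac{d-2}{2d}\log(d-1)=\psi(\rho_d).
\end{equation}
We use \eqref{strict} only for the Ramanujan case of Theorem \ref{trans} with $d\le7$, since $\rho_d<\lambda_*$ for $d\ge8$.

Several of our tools have earlier sources. The reduction to a size-biased coordinate comes from \cite{CDSZ} and is made general in \cite{YZ}. The latter paper also uses the polymer representation, and obtains decay of correlations on the tree by comparing the weight of paths that avoid a given path with the total weight. Our excursion estimates rest on a comparison of the same kind. Size-biasing and fractional moments are standard for polymer and pinning models \cite{Bi,DGLT}, and the dyadic argument in Section \ref{sectrans} is familiar from the study of the range of a random walk \cite{ASS}. The function $2\psi$ is the sharp lower bound of Gou\"ezel, Math\'eus and Maucourant \cite{GMM} for the entropy of a random walk on a group in terms of its spectral radius; Lemma \ref{heat} is an $L^{1+\eps}$ version for finite graphs. Theorem \ref{raman} is the analogue of a theorem of Lubetzky and Peres \cite{LuP} for random walk. Our examples combine random generators \cite{AR} with Pak's device of rare long jumps \cite[Chapter 18]{LeP}.

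\subsection{Proof Sketch}\label{sketch}
Follow one grain of mass, with time scaled so that it takes part in averages at rate one. Mixing occurs when the mass at its position falls to about $1/n$. If all its partners were empty, this mass would be $2^{-N}$ after $N$ averages, and the central limit theorem for $N$ would give \eqref{profile}.

The correction comes from mass that leaves the grain and later returns to it. We call such a trip an excursion. Given the path of the grain, an excursion is dominated by an independent random walk. The eigenvalue bound then shows that excursions of duration $r$ typically carry weight at most about $e^{-\psi(\lambda)r}$. This is to be compared with the weight $2^{-r}$ of staying with the grain, which explains $\lambda_*$. Below the threshold only short excursions matter. They are rare when the degree is large. In bounded degree they are common, but they leave the logarithm of the mass almost additive in time.

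Above the threshold there are graphs on which the random walk itself gains entropy at a rate below $\log2$. We add a few long edges, which the grain crosses a Poisson number of times. Its mixing time then depends on these crossings, and cutoff fails.

\section{Proofs}\label{proofs}
We assume \eqref{gap} throughout. The conditions on $\lambda$ in our lemmas are open, so after increasing $\lambda$ slightly we may suppose that $\lambda(G_n)\le\lambda$. Put
\[
b=(\log n)^{1/3},\qquad L=b^2.
\]
All estimates are for large $n$, and the time horizon $t$ is always $O(\log n)$. Positive constants $c,C$ may depend on fixed parameters, but not on $n$ or the starting vertex $x$. We write w.h.p.\ for ``with probability tending to one''.

\subsection{Decay of $L^2$ distance and a tagged particle}
We work in continuous time. Each edge rings at rate $1/d$ and is averaged when it rings. Let $\eta_t$ be the vector at time $t$ and let $T'(t)=\|\eta_t-1/n\|_1$. The number of rings by time $t$ is Poisson with mean $nt/2$, so w.h.p.
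\begin{equation}\label{depois}
T'(t+1)\le T(nt/2)\le T'(t-1).
\end{equation}
A ring of $\{y,z\}$ lowers $\|\eta\|_2^2$ by $(\eta(y)-\eta(z))^2/2$. Hence, as in \cite{AL}, for any initial vector with mean $\bar\eta$,
\begin{equation}\label{L2}
\frac{\mathrm d}{\mathrm dt}\E\|\eta_t-\bar\eta\|_2^2=-\frac1{2d}\sum_{\text{edges }\{y,z\}}\E(\eta_t(y)-\eta_t(z))^2\le-\frac{1-\lambda}2\,\E\|\eta_t-\bar\eta\|_2^2 .
\end{equation}

Start a particle $X$ at $x$. Whenever an edge containing it rings, it crosses that edge with probability $1/2$. Then $X$ is a random walk with kernel $p_r=e^{r(P-I)/2}$, and given the rings, $X_t$ has law $\eta_t$. By \eqref{L2} and Jensen's inequality,
\begin{equation}\label{entlow}
\E_x[-\log\eta_t(X_t)]\ge-\log\E_x\|\eta_t\|_2^2\ge-\log\big(e^{-(1-\lambda)t/2}+1/n\big).
\end{equation}
The next lemma reduces our theorems to estimates for
\[
F_x(t)=\pp_x\big(\eta_t(X_t)\ge e^{3b}/n\big).
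\]

\begin{lemma}\label{reduce}
There is a constant $C_0$ such that, uniformly in $x$,
\[
\E_xT'(t)\ge2F_x(t)-o(1),\qquad\E_xT'(t+C_0b)\le2F_x(t)+o(1).
\]
Moreover, let $t_n$ be of order $\log n$, and suppose that $F_x(s_n)\to\phi$ uniformly in $x$ whenever $s_n=t_n+O(b)$. Then $T(nt_n/2)\cvp2\phi$.
\end{lemma}

\begin{proof}
Let $S=\{y:\eta_t(y)\ge e^{3b}/n\}$. Then $|S|\le ne^{-3b}$ and $F_x(t)=\E_x\eta_t(S)$. The first bound follows from $T'(t)\ge2\eta_t(S)-2|S|/n$.

For the second, evolve $\eta_t\mathbf 1_S$ and $\eta_t\mathbf 1_{S^c}$ separately with the same rings. The first vector stays within $2\eta_t(S)$ of its mean in $L^1$. The second has squared $L^2$ norm at most $e^{3b}/n$. By \eqref{L2} and Cauchy--Schwarz, after a further time $C_0b$ its expected $L^1$ distance from its mean is at most $\exp(3b/2-(1-\lambda)C_0b/4)$. This tends to $0$ if $C_0$ is large.

Now let $s=t_n\pm1$, let $\mathcal F_b$ be the history up to time $b$, and put $Y=\E[T'(s)\mid\mathcal F_b]$. Convexity gives $Y\le\max_y\E_yT'(s-b)\le2\phi+o(1)$, while $\E Y\to2\phi$. Hence $Y\cvp2\phi$.

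Adding a ring of $\{y,z\}$ at time $r$ changes $T'(s)$ by at most $|\eta_r(y)-\eta_r(z)|$, because averaging contracts $L^1$. The Poincar\'e inequality \cite[Chapter 18]{LaP} bounds the variance of a function of a Poisson process by the integral, against the intensity, of the expected squared effect of an added point. Together with \eqref{L2}, it gives
\[
\Var(T'(s)\mid\mathcal F_b)\le\int_b^s\frac1d\sum_{\text{edges }\{y,z\}}\E\big[(\eta_r(y)-\eta_r(z))^2\mid\mathcal F_b\big]\,\mathrm dr\le2\|\eta_b-1/n\|_2^2 .
\]
The right side has expectation $o(1)$. So $T'(s)\cvp2\phi$, and \eqref{depois} completes the proof.
\end{proof}

\subsection{Decay of $L^{1+\eps}$ norms for the random walk}

\begin{lemma}\label{heat}
Let $0<h_1<\psi(\lambda)$. For every sufficiently small $\eps>0$ there is $C$ such that, for all probability vectors $\mu$ and all $r\ge0$,
\[
\sum_z(\mu p_r)(z)^{1+\eps}\le e^{-\eps h_1r}+Cn^{-\eps}.
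\]
\end{lemma}

\begin{proof}
Put $q=1+\eps$, $\rho=(1-\eps)/q$ and $\cosh\beta=1/\lambda$. The quantity $\cosh(\rho s)$ is a concave function of $\cosh s$, since its derivative $\rho\sinh(\rho s)/\sinh s$ decreases in $s>0$. The tangent line at $s=\beta$ gives
\[
\cosh(\rho s)\le\alpha\cosh s+\gamma,\qquad\text{where }\ \alpha+\gamma\lambda=\frac{\cosh(\rho\beta)}{\cosh\beta}.
\]
Here $0<\alpha<1$, and taking $s=0$ shows that $\gamma>0$. Substituting $e^{2s}=(y/z)^q$, we obtain, for all $y,z\ge0$,
\[
y^\eps z+yz^\eps\le\alpha(y^q+z^q)+2\gamma(yz)^{q/2}.
\]
Let $f=\mu p_r$ and $S(r)=\sum_zf(z)^q$. Summing the last inequality over edges gives
\[
f^\eps\cdot Pf\le\alpha S+\gamma\,f^{q/2}\cdot Pf^{q/2}\le\alpha S+\gamma\lambda S+\frac\gamma n\Big(\sum_zf(z)^{q/2}\Big)^2\le(\alpha+\gamma\lambda)S+\gamma n^{-\eps},
\]
where the last step is Jensen's inequality. Therefore
\[
S'=\frac q2\big(f^\eps\cdot Pf-S\big)\le-\frac q2\Big(1-\frac{\cosh(\rho\beta)}{\cosh\beta}\Big)S+\gamma n^{-\eps}.
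\]
The coefficient of $-S$ is $\eps\beta\tanh\beta+O(\eps^2)$, which exceeds $\eps h_1$ for small $\eps$. Since $S(0)\le1$, the lemma follows.
\end{proof}

\subsection{Routes and excursions}
Call a ring a \emph{contact} if its edge contains the current position of $X$. Contacts form a Poisson process of rate one. Let $N(s,t)$ be their number in the open interval $(s,t)$.

\begin{defn}
A \emph{route} on a time interval $I$ is a trajectory that moves only by crossing edges when they ring. It \emph{meets} a ring if it is at an endpoint of the ringing edge. Its \emph{weight} is $2^{-k}$, where $k$ is the number of rings in $I$ that it meets.

For contacts $u<v$, let $A_u$ be the endpoint of the edge ringing at $u$ other than $X_u$. Let $B_v$ be the endpoint of the edge ringing at $v$ other than $X_{v-}$. An \emph{excursion} is a route on $(u,v)$ from $A_u$ to $B_v$ that meets no contact, and its \emph{duration} is $v-u$. Let $W(u,v)$ be the total weight of these excursions.
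\end{defn}

Consider a route that starts and ends at the position of $X$. It can leave or rejoin $X$ only at a contact. So between two successive contacts that it meets, it either accompanies $X$ or makes an excursion. Let $Z(I)$ be the total weight of such routes on $I$, and let $Z_M(I)$ be the weight of those whose excursions all have duration at most $M$. Put $J=-\log Z$ and $J_M=-\log Z_M$. Then
\[
Z(0,t)=\eta_t(X_t),\qquad2^{-N(s,t)}=Z_0(s,t)\le Z_M(s,t)\le Z(s,t)\le1,
\]
and $Z_M=Z$ on intervals of length at most $M$. Concatenating routes shows that $J$ and $J_M$ are subadditive over adjacent disjoint intervals.

Given $0<\theta\le1$, define
\[
V_M(u,v)=W(u,v)\,Z_M(u,v)^{-\theta},\qquad U(u,v)=2^{N(u,v)}W(u,v).
\]
Note that $V_M\le U$. Sums and products over $(u,v)$ will always run over pairs of contacts $u<v$ in the time interval under consideration.

\begin{lemma}\label{paths}
For any set $\mathcal P$ of pairs of contacts in $(0,t)$,
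\begin{equation}\label{expand}
Z(0,t)\le Z_M(0,t)^\theta\prod_{\substack{(u,v)\notin\mathcal P\\v-u>M}}\big(1+V_M(u,v)\big)+\sum_{(u,v)\in\mathcal P}W(u,v).
\end{equation}
For deterministic $s_0<s<s_1$, the defect $\Delta=J_M(s_0,s)+J_M(s,s_1)-J_M(s_0,s_1)$ satisfies
\begin{equation}\label{defect}
0\le\Delta\le\log\Big(1+\sum_{u<s<v\le u+M}\frac{W(u,v)}{Z_M(u,s)Z_M(s,v)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
A route that meets a ring continues from either endpoint with the same weight, regardless of the endpoint from which it came. Hence the routes with an excursion on $(u,v)$ have total weight $Z(0,u]\,W(u,v)\,Z[v,t)\le W(u,v)$. This accounts for the sum in \eqref{expand}.

Group the other routes according to the intervals $(u_1,v_1),\ldots,(u_k,v_k)$ of their excursions longer than $M$. Let $I_0,\ldots,I_k$ be the complementary intervals in $(0,t)$, some of which may be single points. The weight of this group is
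\[
\prod_iZ_M(I_i)\prod_iW(u_i,v_i)\le\prod_iZ_M(I_i)^\theta\prod_iW(u_i,v_i)\le Z_M(0,t)^\theta\prod_iV_M(u_i,v_i),
\]
by $Z_M\le1$ and subadditivity. Summing over the groups proves \eqref{expand}.

For \eqref{defect}, the routes that are with $X$ at time $s$ contribute $Z_M(s_0,s)Z_M(s,s_1)$ to $Z_M(s_0,s_1)$. Those on an excursion over $(u,v)\ni s$ contribute $Z_M(s_0,u]\,W(u,v)\,Z_M[v,s_1)$. Now use $Z_M(s_0,u]\le Z_M(s_0,s)/Z_M(u,s)$ and the analogous bound for $Z_M[v,s_1)$.
\end{proof}

To average such sums, consider the following experiment. The particle is at a vertex $x$ and a contact is imposed at time $0$. The process runs as usual on $(0,r)$, and another contact is imposed at time $r$. At both contacts the edge is uniform among those containing the particle. Let $Y(u,v)\ge0$ be determined by the two contacts and by what happens between them. Write $\av Y_r$ for the maximum over $x$ of the expectation of $Y(0,r)$ in this experiment. Since contacts arrive at rate one, two applications of the compensation formula give, for any deterministic region $\mathcal R$,
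\begin{equation}\label{mecke}
\E\sum_{(u,v)\in\mathcal R}Y(u,v)\le\iint_{\mathcal R}\av Y_{v-u}\,\mathrm du\,\mathrm dv .
\end{equation}

\begin{lemma}\label{moments}
In this experiment,
\begin{equation}\label{dom}
\E[W(0,r)\mid X,A_0,B_r]\le p_r(A_0,B_r).
\end{equation}
For $0<h_1<\psi(\lambda)$ and every sufficiently small $\eps>0$,
\begin{align}
\av{W^\eps}_r&\le C\big(e^{-\eps h_1r}+n^{-\eps}\big),\label{Wmom}\\
\av U_r&\le\frac1de^{-(1-3\lambda)r/2}+\frac{e^r}n\le\frac{2e^r}d.\label{Umom}
\end{align}
\end{lemma}

\begin{proof}
Given the path of $X$, the rings other than its jumps are Poisson, with rate $1/(2d)$ on edges containing $X$ and rate $1/d$ on the other edges. Start a second particle at $A_0$ with independent coins, and kill it when it meets a contact. The left side of \eqref{dom} is the conditional probability that it is alive and at $B_r$ at time $r-$. Given $X$, this particle jumps at rate $1/(2d)$ to each neighbour other than the position of $X$. It is killed at rate $1/(2d)$ while adjacent to $X$, and also when $X$ jumps onto it. It is therefore an independent walk with kernel $p$, killed on colliding with $X$. This proves \eqref{dom}.

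Given $X_0$ and $A_0$, the vertex $B_r$ has law $\nu=(Pp_r)(X_0,\cdot)$. By \eqref{dom} and the inequalities of Jensen and Young, the conditional expectation of $W^\eps$ is at most
\[
\sum_z\nu(z)p_r(A_0,z)^\eps\le\sum_z\nu(z)^{1+\eps}+\sum_zp_r(A_0,z)^{1+\eps}.
\]
Lemma \ref{heat} now gives \eqref{Wmom}.

For \eqref{Umom}, change measure by the density $e^{-r}2^{N(0,r)}$, which doubles the rate of contacts. Then $X$ has kernel $p_{2r}$. The second particle is killed at a higher rate, so \eqref{dom} remains true. Hence $\E U\le e^r\,\E(Pp_{3r})(X_0,A_0)$. The kernel $Pp_{3r}$ is symmetric and $\{X_0,A_0\}$ is a uniform edge at $x$, so the last expectation equals $(P^2p_{3r})(x,x)$. Since $\|P(x,\cdot)\|_2^2=1/d$, this is at most $1/n+d^{-1}e^{-3(1-\lambda)r/2}$.
\end{proof}

We next compare these bounds with the weight of staying close to $X$.

\begin{defn}
A fixed pair $(\theta,K)$, with $0<\theta\le1$ and $K\ge0$, is \emph{admissible} if there is $h_0$ with $\theta h_0<\psi(\lambda)$ such that, for every sufficiently small $\eps>0$,
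\begin{equation}\label{adm}
\max_x\E_xZ_K(0,r)^{-\eps}\le Ce^{\eps h_0r}\qquad\text{for all }r\ge0.
\end{equation}
\end{defn}

Since $\E2^{\eps N(0,r)}=e^{(2^\eps-1)r}$, the pair $(\theta,0)$ is admissible whenever $\theta\log2<\psi(\lambda)$. For $K>0$, the pair $(\theta,K)$ is admissible whenever
\begin{equation}\label{admK}
\theta\,\limsup_n\max_x\E_xJ(0,K)<K\psi(\lambda).
\end{equation}
Indeed, $J(0,K)\le N(0,K)\log2$ gives $\E_xe^{\eps J(0,K)}\le1+\eps\E_xJ(0,K)+O(\eps^2)$. We get \eqref{adm} by cutting $(0,r)$ into pieces of length $K$ and using subadditivity and the Markov property.

Let $(\theta,K)$ be admissible, let $K\le M\le L$, and fix $h_1\in(\theta h_0,\psi(\lambda))$. For $r\le L$, the term $n^{-\eps}$ in \eqref{Wmom} is smaller than the other term. So for a small fixed $\eps$, Cauchy--Schwarz gives
\begin{equation}\label{Vmom}
\av{V_M^\eps}_r\le\av{W^{2\eps}}_r^{1/2}\av{Z_K^{-2\eps\theta}}_r^{1/2}\le Ce^{-cr}\qquad(r\le L),
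\end{equation}
with constants independent of $M$. Define, for contacts in $(0,t)$,
\[
\Xi_M=\sum_{M<v-u\le L}\log\big(1+V_M(u,v)\big).
\]
From $\log(1+V)\le V^\eps/\eps$ and \eqref{mecke} we obtain
\begin{equation}\label{Xi}
\E\Xi_M\le\frac t\eps\int_M^L\av{V_M^\eps}_r\,\mathrm dr\le Cte^{-cM}.
\end{equation}

\begin{prop}\label{key}
If $(\theta,K)$ is admissible and $K\le M\le L$, then uniformly in $x$,
\[
\pp_x\big(J_M(0,t)\le\log n-3b\big)\le F_x(t)\le\pp_x\big(\theta J_M(0,t)\le\log n+\Xi_M\big)+o(1).
\]
\end{prop}

\begin{proof}
The first inequality follows from $Z\ge Z_M$. For the second, apply Markov's inequality with \eqref{mecke}, \eqref{Wmom} and \eqref{adm}. Outside an event of probability $O(t^2e^{-\eps b})=o(1)$, every pair of contacts satisfies
\[
W(u,v)\le e^b\big(e^{-h_1(v-u)}+1/n\big),\qquad Z_M(u,v)^{-1}\le e^{b+h_0(v-u)}.
\]
Also, w.h.p.\ there are at most $(\log n)^3$ pairs.

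Let $\mathcal P$ be the set of pairs with $W\le2e^b/n$. The sum in \eqref{expand} is then at most $e^{2b}/n$. A pair outside $\mathcal P$ has $W\le2e^{b-h_1(v-u)}$. If in addition $v-u>L$, then $V_M\le2e^{2b-(h_1-\theta h_0)L}$. Since $L=b^2$, these pairs contribute a factor $1+o(1)$ to the product in \eqref{expand}. Thus w.h.p.
\[
Z(0,t)\le2Z_M(0,t)^\theta e^{\Xi_M}+e^{2b}/n .
\]
When this holds, $Z(0,t)\ge e^{3b}/n$ implies $Z_M(0,t)^\theta e^{\Xi_M}\ge1/n$.
\end{proof}

\begin{lemma}\label{additive}
Let $\Delta$ be as in \eqref{defect}. For fixed $M$, we have $\E\Delta\le C(M)$. If some pair $(1,K)$ is admissible and $M=L$, then $\E e^{\eps\Delta}\le C$ for some fixed $\eps>0$. Both bounds are uniform in $s_0,s,s_1$.
\end{lemma}

\begin{proof}
Each term in \eqref{defect} is at most $U(u,v)$. So \eqref{mecke} and \eqref{Umom} give $\E\Delta\le\int_0^M2re^r\,\mathrm dr$.

For the second claim, use $(1+\sum a_i)^\eps\le1+\sum a_i^\eps$. By \eqref{adm} and the Markov property at $s$, the argument for \eqref{Vmom} applies to the terms of \eqref{defect}, with $s-u$ as an extra parameter. It bounds their moments of order $\eps$ by $Ce^{-c(v-u)}$. Hence $\E e^{\eps\Delta}\le1+C\int_0^\infty re^{-cr}\,\mathrm dr$.
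\end{proof}

\subsection{Cutoff in growing degree}
Take $M=K=0$ and $\theta\le1$ with $\theta\log2<\psi(\lambda)$. Then $J_0(0,t)=N(0,t)\log2$. Besides \eqref{Vmom}, we have $\av{V_0^\eps}_r\le(2e^r/d)^\eps$ by \eqref{Umom}. Splitting the integral in \eqref{Xi} at $r=\frac12\log d$ gives
\begin{equation}\label{Xid}
\E\Xi_0\le Ctd^{-c}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\sim2\tau\log n$. Then $N(0,t)/t\cvp1$, and $\Xi_0/t\cvp0$ by \eqref{Xid}. Proposition \ref{key} gives $F_x(t)\to1$ if $2\tau\log2<1$, and $F_x(t)\to0$ if $2\tau\theta\log2>1$. We may take $\theta\log2$ arbitrarily close to $\min\{\log2,\psi(\lambda)\}$. Now apply Lemma \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
Here we can take $\theta=1$. If $d\ge(\log n)^C$ with $C$ large, then \eqref{Xid} gives $\E\Xi_0=o(\sqrt{\log n})$. The same holds if $\lambda<1/3$ and $d/\sqrt{\log n}\to\infty$, since by \eqref{Umom}
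\[
\E\Xi_0\le t\int_0^L\av U_r\,\mathrm dr\le Ct/d+te^L/n .
\]
For $t=\log_2n+a\sqrt{\log_2n}+O(b)$, both bounds in Proposition \ref{key} then tend to $\Phi(-a)$, by the central limit theorem for $N(0,t)$. Lemma \ref{reduce} gives \eqref{profile}.

Conversely, suppose $d=O(\sqrt{\log n})$ along a subsequence. Call a contact \emph{repeated} if the next ring involving either of its endpoints is a ring of the same edge. Successive contacts are repeated independently, each with probability $1/(2d-1)$. If $u$ is repeated and $v$ is the next contact, then $W(u,v)=1$, so a route has two choices of equal weight on $(u,v)$. Hence $Z(0,t)\ge2^{N'-N(0,t)}$, where $N'$ counts the repeated contacts in $(0,t)$ other than the last contact.

Take $t=\log_2n+1$. Then $N'\ge c\sqrt{\log_2n}$ w.h.p., so $\liminf F_x(t)\ge\Phi(c)>1/2$ along the subsequence. By Lemma \ref{reduce} and \eqref{depois}, \eqref{profile} fails at $a=0$.
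\end{proof}

\subsection{Cutoff on Ramanujan graphs}
Assume the hypothesis of Theorem \ref{raman}. On the tree, $H_d(t)=\E J(0,t)$ is subadditive, so $\kappa_d=\inf_tH_d(t)/t$. By concavity, $H_d(t)$ is at most the entropy of $p_t$ on the tree, which grows at the classical rate $\frac{d-2}{2d}\log(d-1)$. Thus $\kappa_d\le\psi(\rho_d)$.

We use the following theorem of Lyons and Peres \cite{LyP}. On an infinite connected $d$-regular graph with spectral radius $\rho_d$, and for each fixed $\ell$, the probability that simple random walk at step $k$ lies on a cycle of length at most $\ell$ tends to $0$ as $k\to\infty$.

\begin{lemma}\label{local}
For fixed $R>0$ and any $m=m_n\to\infty$, uniformly in $x$,
\[
\E_x\Big|\frac1m\sum_{j=0}^{m-1}J(jR,(j+1)R)-H_d(R)\Big|\to0.
\]
\end{lemma}

\begin{proof}
Choose any starting vertices, and let $j$ be uniform on $\{0,\ldots,m-1\}$. Let $(G,o)$ be a subsequential local weak limit of the rooted graphs $(G_n,X_{jR})$. It is infinite and $d$-regular. Applying \eqref{gap} to finitely supported functions shows that its spectral radius is at most $\rho_d$, which is the least possible value. Its law is invariant under moving the root according to $p_R$.

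Iterating this invariance and using the Lyons--Peres theorem, we find that almost surely $o$ lies on no cycle. Since $p_R$ is strictly positive, neither does any other vertex. So $G$ is the tree.

The number of vertices reached by routes from $y$ is dominated by a Yule process of rate one, and $J(0,R)\le N(0,R)\log2$. Hence $g(y)=\E_yJ(0,R)$ is a bounded continuous function of the rooted graph. It follows that $\frac1m\sum_j\E_x|g(X_{jR})-H_d(R)|\to0$. Finally, the variables $J(jR,(j+1)R)-g(X_{jR})$ are martingale differences with bounded variances.
\end{proof}

Lemma \ref{local} and \eqref{entlow} show that $\kappa_d>0$. Since $m_n\to\infty$ is arbitrary, the lemma and subadditivity also show that for each $\delta>0$ there is a fixed $K=mR$ with
\[
\limsup_n\max_x\E_xJ(0,K)\le(\kappa_d+\delta)K.
\]
By \eqref{admK}, every $\theta<1$ therefore belongs to an admissible pair. By \eqref{strict}, so does $\theta=1$.

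\begin{proof}[Proof of Theorem \ref{raman}]
Let $t\sim2\tau\log n$, and cut $(0,t)$ into blocks of fixed length $R$ and a remainder. By subadditivity and Lemma \ref{local}, w.h.p.\ $J(0,t)\le(H_d(R)/R+o(1))t$. If $2\tau\kappa_d<1$, taking $R$ large gives $F_x(t)\to1$.

Now suppose $2\tau\kappa_d>1$. Fix an admissible pair $(\theta,K)$ with $\theta<1$ and $2\tau\theta\kappa_d>1$, and fix $M\ge K$. Since $J_M\ge J\ge0$, the variable $J_M(0,t)$ is at least the sum of $J$ over the blocks, minus at most $t/R$ defects. By Lemmas \ref{local} and \ref{additive} and by \eqref{Xi}, w.h.p.
\[
\theta J_M(0,t)-\Xi_M\ge(\theta\kappa_d-o(1))t-Y,\qquad\text{where }Y\ge0,\quad\E Y\le\big(C(M)/R+Ce^{-cM}\big)t .
\]
Proposition \ref{key} and Markov's inequality bound $\limsup_n\max_xF_x(t)$ by a fixed multiple of $C(M)/R+Ce^{-cM}$. Letting $R\to\infty$ and then $M\to\infty$ shows that $F_x(t)\to0$. In both cases Lemma \ref{reduce} finishes the proof.
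\end{proof}

\subsection{The profile on transitive graphs}\label{sectrans}
Define
\begin{equation}\label{hsigma}
h_n=\frac1L\,\E[-\log\eta_L(X_L)],\qquad\sigma_n^2=\frac1L\Var\big(\log\eta_L(X_L)\big).
\end{equation}
By \eqref{entlow} and $J\le N\log2$, we have $(1-\lambda)/2-o(1)\le h_n\le\log2$.

\begin{proof}[Proof of Theorem \ref{trans}]
Under either hypothesis some pair $(1,K)$ is admissible. Take $M=L$, so that $\Xi_M=0$. By transitivity and the Markov property, the values of $J_L$ attached to disjoint deterministic intervals are independent, with laws invariant under time shifts. By Lemma \ref{additive}, all defects are bounded in $L^4$.

\emph{The mean.} The function $\mu(s)=\E J_L(0,s)$ is subadditive and $\mu-C$ is superadditive. So $hs\le\mu(s)\le hs+C$ for all $s$, where $h=\lim_s\mu(s)/s$. Since $\mu(L)=h_nL$,
\begin{equation}\label{mean}
|\mu(s)-h_ns|\le C\qquad(s\le L).
\end{equation}

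\emph{The fourth moment.} Given $s\ge1$, bisect $(0,s)$ $k$ times, until the pieces have length in $[1,2)$. Then $J_L(0,s)$ is the sum of its values on the $2^k$ pieces, minus $2^j$ defects from each level $j<k$. The values on the pieces are independent, and so are the defects within one level. A centred sum of $2^j$ independent variables bounded in $L^4$ has $L^4$ norm at most $C2^{j/2}$. Summing over the levels gives
\begin{equation}\label{fourth}
\|J_L(0,s)-\mu(s)\|_4\le C\sqrt{1+s},
\end{equation}
which is also clear for $s<1$. In particular $\sigma_n\le C$.

\emph{The variance.} Fix a large $R$. For $1\le j\le L/R$, let $\mathcal E_j$ be the event that there is no contact in $((j-1)R,jR)$. These events are independent and have probability $e^{-R}$. On $\mathcal E_j$, subadditivity gives $J(0,L)\le J(0,(j-1)R)+J(jR,L)$, and the right side is independent of $\mathcal E_j$. So by \eqref{mean}, if $R$ is large enough,
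\[
\E[J(0,L)\mid\mathcal E_j]\le h_n(L-R)+2C\le h_nL-1 .
\]
Bessel's inequality for the orthogonal variables $\mathbf 1_{\mathcal E_j}-e^{-R}$ gives $\Var J(0,L)\ge\lfloor L/R\rfloor e^{-R}$. Thus $\sigma_n\ge c$.

\emph{The limit.} Let $t$ be of order $\log n$ and put $m=\lfloor t/L\rfloor$, which is of order $b$. Cut $(0,t)$ into $m$ blocks of length $L$ and a remainder. The $m$ defects have total expectation $O(b)$. By \eqref{mean} and \eqref{fourth}, the remainder contributes $h_n(t-mL)$, up to an error of order $\sqrt L=b$ in $L^4$. Hence
\[
J_L(0,t)-h_nt=\sum_{j=0}^{m-1}\big(J(jL,(j+1)L)-h_nL\big)+Y,\qquad\E|Y|=O(b)=o(\sqrt t).
\]
The summands are independent and centred, with variance $\sigma_n^2L\ge cL$ and fourth moment $O(L^2)$. By Lyapunov's theorem, $(J_L(0,t)-h_nt)/(\sigma_n\sqrt t)$ converges in law to a standard normal.

For $t=h_n^{-1}\log n+a\sigma_nh_n^{-3/2}\sqrt{\log n}+O(b)$, both bounds in Proposition \ref{key} therefore tend to $\Phi(-a)$. Lemma \ref{reduce} completes the proof.
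\end{proof}

\subsection{Examples above the threshold}
We start from a sequence of finite groups $\Gamma$ with $|\Gamma|\to\infty$. Each carries a symmetric stochastic matrix $Q$ and a level function $\ell:\Gamma\to\Z_{\ge0}$ vanishing at some point $o$. We require the following, for constants $\xi>1$ and $w>0$ such that $\chi:=\frac w2\log\xi<\log2$.
\begin{enumerate}
\item[(i)] The second eigenvalue of $Q$ is at most $\lambda+o(1)$.
\item[(ii)] A step of $Q$ changes $\ell$ by at most $1$, and $Q\ell-\ell\le w+o(1)$ wherever $\ell\ge1$.
\item[(iii)] $|\{\ell\le j\}|\le|\Gamma|^{o(1)}\xi^j$ for all $j$.
\end{enumerate}

\emph{A layered example, for any $\lambda>\lambda_*$.} Let $\cosh\beta=1/\lambda$, $\xi=e^{2\beta}$ and $w=\tanh\beta$, so that $\chi=\psi(\lambda)$. For $k\to\infty$, divide a cyclic group of the appropriate order into levels $0,\ldots,k$ of sizes $n_j=\lceil k\xi^j\rceil$. Between points of levels $j$ and $j+1$, put
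\[
Q(y,z)=\frac{k\xi^{j+1}}{(1+\xi)\,n_jn_{j+1}},
\]
and spread the remaining mass of each row uniformly over its own level. Where such moves exist, the probabilities of moving up and down are $\xi/(1+\xi)$ and $1/(1+\xi)$, reduced by a factor $1-O(1/k)$. This gives (ii), and (iii) is clear.

The matrix $Q$ annihilates functions with mean zero on each level. On functions of the level, it is similar to a symmetric tridiagonal matrix with off-diagonal entries at most $\sqrt\xi/(1+\xi)=\lambda/2$. The first diagonal entry is at most $\lambda/2+O(1/k)$, and the others are $O(1/k)$, except for the last. Deleting the last row and column leaves row sums at most $\lambda+O(1/k)$. So (i) follows by interlacing.

\emph{A Cayley example, for $\lambda\ge0.679$.} Morgenstern \cite{Mo} constructed arbitrarily large $(q+1)$-regular Ramanujan Cayley graphs for every prime power $q$. Take $q=7$, let $P'$ be the transition matrix of such a graph, and let $\ell$ be the distance from the identity. Put $Q=0.051\,I+0.949\,P'$. Its second eigenvalue is at most $0.051+0.949\sqrt7/4<0.679$. Properties (ii) and (iii) hold with $w=\frac34\cdot0.949$ and $\xi=7$, and $\chi=0.6925\ldots<\log2$.

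\emph{The graphs.} By Birkhoff's theorem, $Q$ is the mean of a random permutation matrix. In the Cayley example we take this permutation to be a right translation. Let $D=D_0+D_1$. Sample independently $D_0$ \emph{local} permutations from this law, and $D_1$ \emph{global} ones that are uniform right translations. Call them $\pi_1,\ldots,\pi_D$. Let $m=D^3$, and let $s_1,\ldots,s_D$ be independent and uniform in $\Z_m$. On the vertex set $\Gamma\times\Z_m$, of size $n=|\Gamma|m$, join $(y,s)$ to $(\pi_i(y),s+s_i)$ for every $i$. For the two parts of Theorem \ref{sharp} we choose
\[
\text{(a)}\ \ D=\lceil\log^2|\Gamma|\rceil,\ \ D_1=0;\qquad\text{(b)}\ \ D=\lceil|\Gamma|^\alpha\rceil,\ \ D_1=\lfloor D/\log n\rfloor,
\]
where $\alpha>0$ is fixed with $(1+3\alpha)\chi<\log2$.

The $2D$ elements $\pm s_i$ are distinct w.h.p. The graph is then simple and $2D$-regular, and in the Cayley example it is a Cayley graph. Write $P=(D_0P_0+D_1P_1)/D$, where $P_0$ and $P_1$ are the transition matrices along local and global edges. Their means are $Q\otimes\Pi_m$ and $\Pi_n$, where $\Pi_j$ is the $j\times j$ matrix with all entries $1/j$.

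By the matrix Hoeffding inequality \cite{Tr}, an average of $j$ independent symmetric $n\times n$ matrices of norm at most $1$ is w.h.p.\ within $C\sqrt{(\log n)/j}$ of its mean in operator norm. Since $D_0\gg\log n$ and $D_1=o(D)$, this gives \eqref{gap}. In case (b) it also gives a fixed $\gamma>0$ with
\[
d\ge n^{2\gamma},\qquad\|P_1-\Pi_n\|\le n^{-\gamma}.
\]
By the scalar Hoeffding inequality and a union bound, (ii) holds w.h.p.\ for $P_0$, with $\ell(y,s)=\ell(y)$. Fix a realization with all these properties.

\begin{proof}[Proof of Theorem \ref{sharp}]
For the lower bounds, start from $(o,0)$. The particle makes no global jump by time $t$ with probability $e^{-tD_1/(2D)}$. This equals $1$ in case (a) and is bounded below in case (b). On this event the particle moves by $P_0$ at rate at most $1/2$. Away from level $0$, the drift of $\ell(X)$ is then at most $w/2+o(1)$, and its martingale part has variance at most $t$. Considering the last visit to level $0$ and using Doob's inequality, we get $\ell(X_t)\le(w/2+o(1))t$ with conditional probability $1-o(1)$.

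By (iii), these vertices form a set $S$ with $|S|/n\le|\Gamma|^{-1+o(1)}e^{\chi t}$. Also
\[
\E T'(t)\ge2\pp(X_t\in S)-2|S|/n .
\]
In case (a) we have $\log|\Gamma|\sim\log n$, so the layered example and \eqref{depois} prove (a). In case (b) we have $\log|\Gamma|\sim(\log n)/(1+3\alpha)$. This proves the lower bound in (b) for any $\tau_2$ with
\[
\frac1{2\log2}<\tau_2<\frac1{2(1+3\alpha)\chi}.
\]

For the upper bound in (b), fix $1/(2\log2)<\tau<\tau_1<\tau_2$. Let $t=2\tau\log n$ and $r_0=\gamma\log n$. Let $\mathcal A$ be the event that $X$ makes at least $1/\gamma$ global jumps in every subinterval of $(0,t)$ of length $r_0$. Global jumps form a Poisson process of rate asymptotic to $1/(2\log n)$, and $t/r_0$ is bounded. So $\pp_x(\mathcal A)\ge c$ for all $x$.

Apply \eqref{expand} with $M=0$, $\theta=1$ and $\mathcal P=\{(u,v):v-u>r_0\}$. By \eqref{Umom},
\[
\E\sum_{v-u\le r_0}U(u,v)\le2te^{r_0}/d\to0,
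\]
so the product in \eqref{expand} is at most $2$ w.h.p.

Let $Y(u,v)=W(u,v)$ if $X$ makes at least $1/\gamma$ global jumps in $(u,v)$, and let $Y(u,v)=0$ otherwise. Condition on the starting edge and on a sequence of jump types that includes this many global jumps. The law of $B_r$ is then within $\|P_1-\Pi_n\|^{1/\gamma}\le1/n$ of uniform in Euclidean norm, so its atoms are at most $2/n$. By \eqref{dom}, $\av Y_r\le2/n$. Hence $\sum Y(u,v)\le e^b/n$ w.h.p., by \eqref{mecke}.

On $\mathcal A$ we have $W=Y$ for all pairs in $\mathcal P$. Also $N(0,t)\ge\log_2n$ w.h.p. So on $\mathcal A$, apart from an event of probability $o(1)$,
\[
Z(0,t)\le2\cdot2^{-N(0,t)}+e^b/n<e^{3b}/n .
\]
Thus $F_x(t)\le1-c+o(1)$ for all $x$. Lemma \ref{reduce} and \eqref{depois} now give $\E_xT(\tau_1n\log n)\le2-c$ for large $n$.
\end{proof}

\end{document}
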